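# Pointwise Thomas-Fermi-Bogolubov Theory of the Exact Ground State of a Nonuniform Bose Gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the exact many-body ground state of a trapped Bose gas behaves like a uniform Bogolubov gas at every point in the bulk of the cloud. The interaction is a smooth repulsive potential of positive type with small strength $\lambda$, and the trap varies on a large length $R$.

The result has three features. 1. It requires no variational ansatz, and it determines the density, the one-body density matrix, the pressure and the local phonon spectrum. 2. It holds on the scale of the coherence length, with no average over the cloud or over traps. 3. The relative error in the density is $O(\lambda^{1+c}+R^{-2+\delta})$ for every $\delta>0$, with no relation imposed between $\lambda$ and $R$. The first quantum correction is therefore resolved whenever $R\ge\lambda^{-1/2-\epsilon}$, however wide the trap.

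## 1. Introduction

Two small numbers govern a large trapped condensate. One measures the quantum fluctuations and equals $\sqrt{na^3}$ in a dilute gas. The other is the ratio of the coherence length to the size of the cloud. When both are small, one expects a uniform Bogolubov gas with chemical potential $\mu-V(x)$ near each point $x$.

Timmermans, Tommasini and Huang [1] made this picture quantitative. From Gaussian variational states and a gradient expansion, they obtained local formulas for the density, depletion, pairing, pressure and spectrum. They estimated the inhomogeneity error to be quadratic in the second small number. Gradient corrections were later computed by field theory [2]. Neither approach bounds the distance to the true ground state.

The rigorous results fall into three groups.

- In the Thomas-Fermi regime, the leading density profile is known in the sense of weak convergence [3], and condensation is known for certain scaled potentials [4].
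- Bogolubov theory has been derived in a fixed trap, in the mean-field limit [5] and the Gross-Pitaevskii limit [6]. The mean-field results include corrections to the density matrix [7]. These estimates are not uniform in the size of the cloud measured in coherence lengths.
- For the uniform gas, the second-order energy is known for soft potentials [8] and general repulsive potentials [9]. The spectrum is known in boxes whose size is limited by the density [10]. Recent preprints obtain the depletion in the thermodynamic limit, including for hard spheres [11].

To our knowledge, none of these gives the local formulas of [1] at a prescribed point of an arbitrarily large cloud. We do so here for soft potentials. We also prove the quadratic error estimate, up to an arbitrarily small loss in the exponent. We do not treat hard cores or the edge of the cloud, and we make no claim about phase coherence across the whole trap.

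An energy estimate cannot easily exclude a defect at a given point, so we work with local identities for $\nabla\ln\Psi$. Several ingredients have precedents. Equation (6) is Nelson's stochastic Newton law [12]. The removal inequality extends an argument for one-body densities [13]. The Bochner estimates are modelled on geometric analysis [14], and the trial factor in section 6 is the phonon Jastrow factor [15]. The tilting in section 4 is a variant of Herbst's argument, and the notation $\prec$ comes from [16].

Section 2 states the result, and section 3 derives exact relations. Section 4 shows that fluctuations are small at each point, and section 5 linearizes them. Section 6 treats the longest wavelengths, and section 7 completes the proof. Sections 8 and 9 specialize to the low density limit and to the harmonic trap.

## 2. Local Bogolubov Description

We set $\hbar=2M=1$, where $M$ is the particle mass, and write $\int_k=(2\pi)^{-3}\int d^3k$. The Hamiltonian is

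$$H_N=\sum_{i}\big(-\Delta_i+V(x_i)\big)+\lambda\sum_{i<j}w(x_i-x_j).\tag{1}$$

Here $w$ is smooth, radial and supported in the unit ball, with $w\ge0$, $\hat w\ge0$ and $\hat w(0)=1$. The effective chemical potential is

$$U(x)=\mu-V(x)=u(x/R).$$

The fixed function $u$ is smooth, tends to $-\infty$ at infinity, and has polynomially bounded derivatives.

Let $E_N$ be the lowest eigenvalue of $H_N$. As in [1], $N$ is chosen to minimize $E_N-\mu N$. Let $\Psi>0$ be the normalized ground state. It is also the ground state when no permutation symmetry is imposed.

For a uniform gas with chemical potential $m>0$, define

$$\omega=\sqrt{k^4+2mk^2\hat w},\quad S=\frac{k^2}{\omega},\quad q=\frac{\hat w}{\omega+k^2},\quad v_k^2=m^2q^2S=\frac{k^2+m\hat w-\omega}{2\omega},\tag{2}$$

$$\nu(m)=\frac12\int_k\hat w\,(1-S),\qquad p(m)=\frac{m^2}{2\lambda}+\frac12\int_k(k^2+m\hat w-\omega).\tag{3}$$

We also use $\omega$, $S$ and $q$ as Fourier multipliers. They satisfy

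$$\omega=k^2(1+2mq),\qquad \hat w(S-1)=2m\big[k^2q^2(1+S)-2\hat wqS\big].\tag{4}$$

For the trapped gas, put $A(x)=\sqrt N\,\Psi(x,\cdot)$ and $W'(x)=\lambda\sum_{j\ge2}w(x-x_j)$. The density matrix, the density and the local pressure are

$$\gamma(x,y)=(A(x),A(y)),\qquad n(x)=\gamma(x,x),\qquad P=-\|\nabla A\|^2+Un-\tfrac12(A,W'A).$$

Thus $P$ is minus the density of $H_N-\mu N$, as in [1].

**Theorem.** *Fix $w$, $u$, $\delta>0$ and a compact set $\Omega\subset\{u>0\}$. There is $c>0$ such that the following holds for all small $\lambda$ and all large $R$, uniformly for $x\in R\Omega$. Put $m=U(x)$ and $\mathcal E=\lambda^c+\lambda^{-1}R^{-2+\delta}$.*

*(a)* $\;n(x)=m/\lambda+\nu(m)+O(\mathcal E)$.

*(b) For $r$ in any bounded set,*

$$\gamma(x+\tfrac r2,x-\tfrac r2)=n(x)-\int_kv_k^2\,(1-\cos k\cdot r)+O(\mathcal E).$$

*(c)* $\;P(x)=p(m)+O(\mathcal E)$.

*(d) For real Schwartz functions $f$ and $f'$, let $\hat n_f$ be $\sum_if(x_i-x)$ minus its mean. Uniformly in $t\ge0$,*

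$$\lambda\,\big(\hat n_{f'}\Psi,\;e^{-t(H_N-E_N)}\hat n_f\Psi\big)=m\int_k\overline{\hat f'}\,\hat f\,S\,e^{-t\omega}+O(\mathcal E).$$

Part (b) identifies the Wigner distribution of [1]: it is a condensate peak plus $v_k^2$. Part (d) identifies the local spectrum $\omega$. At $t=0$ it also identifies the pairing function $\Delta_k=m\hat w/2\omega$, through $S=1+2v_k^2-2\Delta_k$.

## 3. Ground State Representation

We regard $\Psi^2dX$ as a probability measure, with expectation $\langle\cdot\rangle$ and norms $\|\cdot\|_p$. The symbol $\nabla$, applied to a function of $X$, is the gradient in all $3N$ variables. Set

$$b_i=\nabla_i\ln\Psi,\qquad K=-\sum_i(\Delta_i+2b_i\cdot\nabla_i),\qquad \mathrm{Div}\,v=\sum_i(\nabla_i\cdot v_i+2b_i\cdot v_i).$$

The operator $K\ge0$ is $H_N-E_N$ conjugated by $\Psi$, and

$$\langle G\,\mathrm{Div}\,v\rangle=-\langle v\cdot\nabla G\rangle,\qquad\langle G\,KG'\rangle=\langle\nabla G\cdot\nabla G'\rangle.\tag{5}$$

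All integrations by parts are legitimate. Indeed $\Psi$ decays exponentially, and by Harnack's inequality and interior estimates the derivatives of $\ln\Psi$ grow at most polynomially.

Our variables are

$$\rho=\lambda\sum_i\delta_{x_i},\quad\sigma=\rho-U\,dx,\quad j(g)=\lambda\sum_ig(x_i)\cdot b_i,\quad D=w*\rho-U,\quad F=\nabla D.$$

Divide the Schrödinger equation by $\Psi$ and differentiate. Since $\nabla w(0)=0$, this gives

$$Kb_i=-F(x_i).\tag{6}$$

Next we compare with $N\mp1$ particles. We have $\langle|\nabla G|^2\rangle=(G\Psi,(H_N-E_N)G\Psi)$ and $H_{N-1}\ge E_N-\mu$. Hence, for any real $G(X)$,

$$\big\langle|\nabla_iG+Gb_i|^2+G^2\big(D(x_i)-\lambda w(0)\big)\big\rangle\le\langle|\nabla G|^2\rangle.\tag{7}$$

Similarly, $H_{N+1}\ge E_N+\mu$ gives, for any real $G(y,X)$,

$$\int dy\,\big\langle|\nabla_yG|^2+|\nabla G|^2+D(y)G^2\big\rangle\ge0.\tag{8}$$

**Conventions.** Put $\epsilon=\delta/4$ and

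$$h=\max\big(\lambda^{1/2},R^{-1/(1+2\epsilon)}\big),\qquad L=h^{-1-\epsilon}.$$

Then $\lambda\le h^2$ and $L/R\le h^\epsilon$. It suffices to prove the theorem with $h^{2+c}/\lambda$ in place of $\mathcal E$. The exponent $c>0$ may decrease from line to line. "In the bulk" means uniformly on $R\Omega$, for every compact $\Omega\subset\{u>0\}$.

We write $X\prec a$ if $\|X\|_p\le C_{p,\delta'}h^{-\delta'}a$ for all $p<\infty$ and all $\delta'>0$. By Markov's inequality, $X\prec a\le1$ and $Y\prec1$ imply $\|XY\|_2\prec a\|Y\|_2+h^{100}$. We omit terms such as $h^{100}$.

The local size of the fluctuations is $Z=J+\Theta$, where

$$J(x)^2=\lambda\!\!\sum_{|x_i-x|\le10}\!\!|b_i|^2,\qquad\Theta(x)=\sup\big\{|\sigma(f)|:\ \mathrm{supp}f\subset B(x,2),\ \|f\|_{C^{10}}\le1\big\}.$$

We often split a smooth function or kernel into unit cells and expand each piece in a Fourier series. This turns bounds for single test functions into bounds for $\Theta$ and for kernels.

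**Lemma 1.**

*(i) All moments of $\rho(B(x,1))$ are bounded, uniformly in $x\in\mathbb R^3$.*

*(ii) All derivatives of $\lambda\gamma$ and $\lambda P$ are bounded in the bulk.*

*(iii) If $10\le\ell\le h^{-1}$ and $\sup_{B(x,2\ell)}|F|\prec a$, then $J(x)\prec\ell^{-1}+a^{1/3}$. In particular, $Z(x)\prec(1+|x|/R)^C$ everywhere.*

*Proof.* (i) Let $\psi(y)=\exp(-\sqrt{1+|y-x|^2})$ and $Y=1+\rho(\psi^2)$. Use $G=\psi(x_i)Y^p$ in (7), multiply by $\lambda$ and sum over $i$. We have $|\nabla G|\le C_pG$ and $U\le C$. Since $w\ge0$ and $w(0)>0$, the Cauchy-Schwarz inequality over small cubes gives $\rho(\psi^2\,w*\rho)\ge c\,\rho(\psi^2)^2$. Thus $\langle Y^{2p}(Y-1)^2\rangle\le C_p\langle Y^{2p+1}\rangle$, which proves (i).

(ii) The vector $A$ solves $(-\Delta_y+K'+W'-U)A=0$, where $K'=H_{N-1}-E_N+\mu\ge0$. Let $Y'$ be $Y$ with the first particle omitted, and let $\chi(y)$ be a cutoff near $x$. On its support, every derivative of $W'-U$ is $O(Y')$. Apply $\partial^I$ to the equation, pair with $\chi^2Y'^{2p}\partial^IA$, and use $K'\ge0$. This gives

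$$\int\chi^2\|Y'^p\nabla\partial^IA\|^2\le C\sum_{|I'|\le|I|}\int_{\mathrm{supp}\chi}\|Y'^{p+1}\partial^{I'}A\|^2.$$

Induction starting from (i), followed by Sobolev's inequality, yields $\|Y'^p\partial^IA(x)\|\le C\lambda^{-1/2}$.

(iii) Let $\chi=\chi(x_i)$ cut off between the radii $\ell$ and $2\ell$. Write $b=b_i$ and let $s\ge4$ be even. Pairing (6) with $\chi^s|b|^{s-4}b$ gives

$$\langle\chi^s|b|^{s-4}|\nabla b|^2\rangle\le\big\langle\chi^s|b|^{s-3}|F|+s\chi^{s-1}|\nabla\chi||b|^{s-3}|\nabla b|\big\rangle.$$

The identity $\langle\mathrm{Div}(\chi^s|b|^{s-2}b)\rangle=0$ gives

$$\langle\chi^s|b|^s\rangle\le C\big\langle\chi^s|b|^{s-2}|\nabla b|+\chi^{s-1}|\nabla\chi||b|^{s-1}\big\rangle.$$

By Young's inequality, $\langle\chi^s|b|^s\rangle\le C\langle|\nabla\chi|^s+\chi^s|F|^{s/3}\rangle$. Multiply by $\lambda$, sum over $i$ and take the $s$-th root. The volume contributes $\ell^{3/s}$, and $s$ is arbitrary. ∎

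Part (ii) allows **unsmearing**. Suppose that one of these smooth functions is approximated, after smearing, by another with bounded derivatives. Suppose that the error is $\prec h^a$ times a fixed Schwartz seminorm of the test function. Then the same bound holds pointwise. To see this, use a mollifier of width $h^{\delta'}$ with sufficiently many vanishing moments.

## 4. Concentration of the Local Fluctuations

We obtain high moments by tilting the measure. Let $Y=\rho(f)-\text{const}$, with $Y\prec1$ and $\rho(|\nabla f|^2)\prec1$. For an integer $s\ge0$, reweight the measure by $e^{2\varphi}=(Y^2+h)^s$ and normalize it. This has four consequences.

- We have $|\nabla\varphi|^2\prec\lambda/h\le h$.
- Formula (5) holds with $b_i+\nabla_i\varphi$ in place of $b_i$.
- Relations $X\prec a$ are preserved, since $h^s\le e^{2\varphi}\prec1$.
- If the tilted mean of $Y^2$ is $\prec a^2$ for every $s$, with $a^2\ge h$, then $Y\prec a$ by induction on $s$.

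Put $\varpi=h$ with a tilt and $\varpi=0$ without one. Write $[\tau]_w=\iint w(y-z)\,\tau(dy)\cdot\tau(dz)\ge0$. A *cutoff of scale $\ell$* is a function supported in a ball $B(x,\ell)$ with $|\partial^I\chi|\le C_I\ell^{-|I|}$.

**Lemma 2.** *Let $x$ be in the bulk, let $g$ be supported in $B(x,10)$, and let $\chi$ be a cutoff of scale $\ell\in[1,L]$. With or without a tilt,*

$$\langle\rho(\mathrm{div}\,g)^2\rangle\prec\|g\|_{C^2}^2\big(\langle J(x)^2\rangle+h^2\big),\tag{9}$$

$$\Big\langle\lambda\sum_i\chi(x_i)^2|b_i|^2+\ell^{-3}\sigma(\chi)^2\Big\rangle\prec\ell+\ell^3(h^2+\varpi),\tag{10}$$

$$\Big\langle\lambda\sum_i\chi(x_i)^2|\nabla b_i|^2+[\chi\nabla\rho]_w\Big\rangle\prec\ell^{-2}\!\int_{B(x,\ell+2)}\!\langle J^2\rangle+\ell^5(h^2+\varpi).\tag{11}$$

*Proof.* For $Y=\rho(\mathrm{div}\,g)$, formula (5) gives

$$\langle Y^2\rangle=-2\Big\langle Y\lambda\sum_ig(x_i)\cdot(b_i+\nabla_i\varphi)\Big\rangle-\lambda\langle\rho(g\cdot\nabla\,\mathrm{div}\,g)\rangle.$$

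Cauchy-Schwarz proves (9).

For (10), use $G=\chi(x_i)e^\varphi$ in (7), multiplied by $\lambda$ and summed over $i$. Add (8) with $G=\chi(y)\sqrt{U(y)}\,e^\varphi$. The result is

$$\Big\langle\tfrac12\lambda\sum_i\chi^2|b_i|^2+\sigma(\chi^2D)\Big\rangle\le C_{\delta'}h^{-\delta'}\big(\ell+\ell^3(h^2+\varpi)\big).$$

Now $D=w*\sigma+O(R^{-2})$. For any distribution $\tau$,

$$\tau(\chi^2\,w*\tau)=[\chi\tau]_w+\tfrac12\iint\big(\chi(y)-\chi(z)\big)^2w(y-z)\,\tau(dy)\,\tau(dz).\tag{12}$$

For $\tau=\sigma$ the last term is $\prec\ell$. Cauchy-Schwarz for the form $[\cdot]_w$, against the indicator of $B(x,\ell+1)$, gives $\sigma(\chi)^2\le C\ell^3[\chi\sigma]_w$. This proves (10).

For (11), pair (6) with $\chi(x_i)^2e^{2\varphi}b_i$. We get

$$\tfrac12\langle\chi^2|\nabla b_i|^2\rangle\le-\langle\chi^2b_i\cdot F(x_i)\rangle+C\big\langle(|\nabla\chi|^2+\chi^2|\nabla\varphi|^2)|b_i|^2\big\rangle.$$

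Multiply by $\lambda$ and sum. The part $-\nabla U$ of $F$ contributes at most $\ell^{-2}\lambda\sum\chi^2|b_i|^2+C\ell^2R^{-2}\rho(\chi^2)$. For the part $\nabla w*\rho$ we integrate by parts with (5). Up to terms $\prec\ell^3(h^2+\varpi)$, which come from the self-interaction and the tilt, it contributes

$$\tfrac12\big\langle\rho\big(\mathrm{div}(\chi^2\nabla w*\rho)\big)\big\rangle=-\tfrac12\sum_\alpha\big\langle\partial_\alpha\rho\,(\chi^2\,w*\partial_\alpha\rho)\big\rangle.$$

Apply (12) with $\tau=\partial_\alpha\rho$. The first term gives $-\frac12[\chi\nabla\rho]_w$. The kernel of the second has all its derivatives $O(\ell^{-2})$, so it is bounded by (9). ∎

**Lemma 3.** *In the bulk, $Z\prec h^\kappa$ with $\kappa=1/72$.*

*Proof.* Tilt with $Y=\partial_\alpha w*\rho(x)$. If $\chi=1$ on $B(x,1)$, then $Y^2\le w(0)[\chi\nabla\rho]_w$. By (10) and (11), $\langle Y^2\rangle\prec\ell^{-1}+\ell^5h$. The choice $\ell=h^{-1/6}$ gives $F(x)\prec h^{1/12}$.

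Since $\nabla F\prec1$ locally, a fine grid extends this to the supremum over a ball of radius $2h^{-1/36}$. Lemma 1(iii) then gives $J\prec h^{1/36}$. Tilting in (9) gives $\rho(\mathrm{div}\,g)\prec h^{1/36}\|g\|_{C^2}$.

Let $\eta_y\ge0$ be a fixed smooth bump of integral one, supported in $B(y,1)$. We have just shown that $\nabla_y\sigma(\eta_y)\prec h^{1/36}$. Tilting in (10) shows that a smooth average of $\sigma(\eta_y)$ over a ball of radius $\ell=h^{-1/72}$ is $\prec\ell^{-1}$. Hence $\sigma(\eta_x)\prec h^{1/72}$.

Finally, for $f$ supported near $x$, the function $f-\eta_x\int f$ is the divergence of a compactly supported field. This bounds $\Theta$. ∎

The last step, with (9) untilted, also gives

$$\|\Theta(x)\|_2\prec\|J(x)\|_2+\|\sigma(\eta_x)\|_2+h.\tag{13}$$

## 5. Gradient Expansion

Place the origin at a bulk point and put $m=U(0)$. A *test function of scale $\ell\in[1,L]$* has the form $\ell^{-3}f_0(y/\ell)$, with $f_0$ in a bounded set of Schwartz functions. It is a *band* if $\hat f_0$ vanishes on the unit ball. The constants below involve only finitely many seminorms of $f_0$. Tails outside the bulk are negligible, by Lemma 1(iii) and $L/R\le h^\epsilon$.

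Let $\mathsf P_\ell$ be a smooth radial multiplier with values in $[0,1]$, equal to one for $\ell|k|\le2$ and to zero for $\ell|k|\ge3$. Using these multipliers, every test function is a sum of $O(\ln L)$ bands and one test function of scale $L$.

Since $k^2+2m\hat w$ is smooth and bounded below by a positive constant, the operators $(\ell\omega)^{\pm1}$ and $q\,\mathrm{div}$ map bands to bands. So do $e^{-t\omega}$ and $e^{t\Delta}$, with additional factors $e^{-ct/\ell}$ and $e^{-ct/\ell^2}$.

Suppose that, for some $\theta\in[\kappa,1]$,

$$\|Z\|_2\prec h^\theta\quad\text{in the bulk}.\tag{H$_\theta$}$$

Lemma 3 gives this for $\theta=\kappa$, and it also shows that $\|Z^2\|_2\prec h^{\theta+\kappa}$. We shall raise $\theta$ to $1$ in steps whose size does not depend on $\theta$.

Direct calculation, using (6), gives two exact equations:

$$K\sigma(f)=-\sigma(\Delta f)-2j(\nabla f)-\int f\Delta U,\tag{14}$$

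$$Kj(g)=j(\Delta g)+m\,\sigma(w*\mathrm{div}\,g)+r(g)-2\lambda\,\mathrm{Div}\,v_g.\tag{15}$$

Here $(v_g)_i^\beta=\partial_\beta g^\alpha(x_i)\,b_i^\alpha$, with repeated component indices summed, and

$$r(g)=\Pi(\nabla g)+\sigma\big(w*\mathrm{div}((U-m)g)\big)-\rho\big(g\cdot\nabla(w*U-U)\big).\tag{16}$$

The quadratic stress, evaluated at $\tau_{\alpha\beta}=\partial_\beta g^\alpha$, is

$$\Pi(\tau)=2\lambda\sum_i\tau_{\alpha\beta}(x_i)b_i^\alpha b_i^\beta-\tfrac12\iint\!\int_0^1\tau_{\alpha\beta}\big(z+s(y-z)\big)\,ds\,(y-z)_\beta\,\partial_\alpha w(y-z)\,\sigma(dy)\sigma(dz).$$

For $g$ of scale $\ell$, the three terms in (16) have $L^2$ norms $\prec h^{\theta+\kappa}/\ell$, $h^\theta/R$ and $R^{-3}$. Thus

$$\|r(g)\|_2\prec h^{\theta+c}/\ell.\tag{17}$$

The factor $1/\ell$, which expresses momentum conservation, prevents an infrared loss below.

**The current.** For a band $g$, define

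$$\zeta(g)=j(g)-m\,\sigma(q\,\mathrm{div}\,g),\qquad\mathsf M=k^2+2mq\,k\otimes k.$$

By (4), $\mathsf M$ equals $\omega$ on longitudinal fields and $k^2$ on transverse fields. Equations (14) and (15), with $\hat w=q(\omega+k^2)$, give

$$K\zeta(g)+\zeta(\mathsf Mg)=r(g)+m\!\int(q\,\mathrm{div}\,g)\Delta U-2\lambda\,\mathrm{Div}\,v_g=:\mathcal R(g).$$

Therefore

$$\zeta(g)=\int_0^\infty e^{-tK}\,\mathcal R(e^{-t\mathsf M}g)\,dt.$$

The first two terms of $\mathcal R$ obey the bound (17), and $e^{-tK}$ is a contraction. For the third term, (5) and $\int_0^\infty\langle|\nabla e^{-tK}G|^2\rangle dt\le\frac12\|G\|_2^2$ give, by duality,

$$\Big\|\int_0^\infty e^{-tK}\mathrm{Div}\,v_t\,dt\Big\|_2^2\le\tfrac12\int_0^\infty\langle|v_t|^2\rangle\,dt.$$

Its contribution is thus $\prec h^{1+\theta}$. We conclude that $\|\zeta(g)\|_2\prec h^{\theta+c}$ for longitudinal $g$, and $\|\zeta(g)\|_2\prec\ell h^{\theta+c}$ for transverse $g$.

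For transverse $g$ there is a second bound. Pairing (15) with $j(g)$ shows that $\langle|\nabla j(g)|^2\rangle\prec h^{2\theta}$. Also $\zeta(g)=j(g)=\frac\lambda2\mathrm{Div}\,(g(x_i))_i$, so (5) gives

$$\|j(g)\|_2^2\le\big(\lambda\langle\rho(|g|^2)\rangle\big)^{1/2}\langle|\nabla j(g)|^2\rangle^{1/2}\prec\ell^{-3/2}h^{2\theta}.$$

Since $\min(\ell h^c,\ell^{-3/4})\le h^{3c/7}$, every band satisfies

$$\|\zeta(g)\|_2\prec h^{\theta+c}.\tag{18}$$

**The density.** For a band $f$, equations (14) and (18) give

$$\|K\sigma(f)-\sigma(\omega f)\|_2\prec h^{\theta+c}/\ell.\tag{19}$$

Replace $f$ by $\omega^{-1}f$, pair with $\sigma(f')$ and use (5):

$$\big|\langle\sigma(f')\sigma(f)\rangle-\lambda\langle\rho(\nabla f'\cdot\nabla\omega^{-1}f)\rangle\big|\prec h^{\theta+c}\|\sigma(f')\|_2.\tag{20}$$

Taking $f'=f$ shows that $\|\sigma(f)\|_2\prec h+h^{\theta+c}$. By (18), the same bound holds for $j$ on bands. A test function of scale $L$ is a rapidly convergent sum of cutoffs of that scale divided by $L^3$, and (10) bounds its contribution by $h$. Hence, for all test functions,

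$$\|\sigma(f)\|_2+\|j(g)\|_2\prec h+h^{\theta+c}.\tag{21}$$

It remains to pass from the collective current to the individual $b_i$. Here we use Bose symmetry.

**Lemma 4.** *Assume* (H$_\theta$). *For bounded $f,f'$ supported in a fixed ball about the origin,*

$$\Big|\langle j(fe_\alpha)\,j(f'e_\beta)\rangle-\lambda m\iint f(x)f'(y)\,\partial_{x_\alpha}\partial_{y_\beta}\gamma(x,y)\Big|\prec h^{2\theta+\kappa}\|f\|_\infty\|f'\|_\infty.\tag{22}$$

*Proof.* Let $\Phi_\alpha(x,y)=\sqrt{N(N-1)}\,\partial_{x_\alpha}\Psi(x,y,\cdot)$. In the double sum over particles, the diagonal terms contribute $\prec\lambda h^{2\theta}$. By symmetry, the others contribute

$$\lambda^2\iint f(x)f'(y)\,\big(\Phi_\alpha(x,y),\Phi_\beta(y,x)\big).$$

Over the ball we have $\lambda^2\iint\|\Phi\|^2\prec h^{2\theta}$. By (11) with bounded $\ell$,

$$\lambda^2\!\iint\|\nabla_y\Phi(x,y)\|^2=\Big\langle\lambda^2\sum_{i\ne j}|\nabla_jb_i+b_j\otimes b_i|^2\Big\rangle\prec h^{2+2\theta}+h^{2\theta+2\kappa},$$

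where the sum is over particles in the ball. By Poincaré's inequality, we may replace both second arguments by a common variable $z$, averaged against $\eta_0$. The cost is $\prec h^{2\theta+\kappa}$. The result is

$$\lambda\iint f(x)f'(y)\,\big(\partial_\alpha A(x),\rho'(\eta_0)\,\partial_\beta A(y)\big),$$

where $\rho'$ omits the first particle. Since $\rho'(\eta_0)-m\prec h^\kappa$, replacing it by $m$ has the same cost. ∎

Combine (21) and (22) and unsmear. This gives $\lambda\|\nabla A(x)\|^2\prec h^2+h^{2\theta+c}$, which bounds $\|J\|_2^2$. With (13), we obtain (H$_{\min(1,\theta+c)}$). After finitely many steps, (H$_1$) holds, and we take $\theta=1$ from now on.

In particular, (20) becomes

$$\langle\sigma(f')\sigma(f)\rangle=\lambda m\,(f',Sf)+O(h^{2+c})\tag{23}$$

for any test function $f'$ and any band $f$.

## 6. Long Wavelengths and the Chemical Potential

At scale $L$ we only know that the fluctuations are $\prec h$. We now gain a power of $h$ there and determine the mean density.

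Let $\chi$ be a cutoff of scale $L$ about the origin. Put

$$\ell_0=h^{-\delta_0},\qquad q_0=q(1-\mathsf P_{\ell_0}),\qquad T=-q_0*\sigma.$$

The kernel $q_0$ is a sum of bands, with constants $O(\ell_0^C)$. We fix $\delta_0>0$ so small that these factors are absorbed in the errors. In this section, $\approx$ and $\lesssim$ allow an additive error $O(L^3h^{2+c})$.

The following errors are admissible:

- terms cubic in the fluctuations, which are $\prec\ell_0^Ch^{2+\kappa}$ per unit volume;
- terms with derivatives of $\chi$ or $U$, which are $\prec\ell_0^C(h/L+L^{-2})$ per unit volume;
- replacing $U$ by $m$ in a term of order $\lambda$;
- replacing $q_0$ by $q$, or $1-\mathsf P_{\ell_0}$ by $1$, in the momentum integrals, whose integrands are bounded near $k=0$.

By (23) and (4), on the support of $\chi$,

$$\big\langle|\nabla_yT|^2+|\nabla T|^2+2DT\big\rangle=\lambda m\int_k\big[k^2q^2(1+S)-2\hat wqS\big]+O(h^{2+c})=-\lambda\nu+O(h^{2+c}).$$

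Here $\nu=\nu(m)$, and we used $|\nabla T(y)|^2=\lambda\rho(|\nabla q_0(y-\cdot)|^2)$ for the gradient in $X$.

Write $I=\int\chi^2U\langle D\rangle$ and $I_0=\int\chi^2U$. Inequality (8) with $G=\chi\sqrt U(1+T)$ gives

$$\lambda\nu I_0\lesssim I.\tag{24}$$

In (7), take $G=\chi(x_i)(1-T(x_i))$, multiply by $\lambda$ and sum. There is no self-term in $\nabla_iG$, because $\nabla q_0(0)=0$. With $\mathcal K=\langle\lambda\sum_i\chi^2|b_i-\nabla_yT(x_i)|^2\rangle$, we find

$$\mathcal K+I+\langle\sigma(\chi^2\,w*\sigma)\rangle-\lambda w(0)I_0\lesssim-\lambda\nu I_0.$$

Split $w=w_0+(w-w_0)$, where $w_0=\mathsf P_{\ell_0}w$. Apply (12) to the first part and (23) to the second:

$$\langle\sigma(\chi^2\,w*\sigma)\rangle\approx\langle[\chi\sigma]_{w_0}\rangle+\lambda I_0\int_k\hat wS.$$

Since $\int_k\hat wS-w(0)=-2\nu$, it follows that

$$\mathcal K+\langle[\chi\sigma]_{w_0}\rangle+I\lesssim\lambda\nu I_0.\tag{25}$$

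The first two terms are nonnegative. Comparing (24) with (25), both are $\approx0$, and $I\approx\lambda\nu I_0$.

We draw three consequences.

1. Cauchy-Schwarz against the indicator of $B(0,2L)$ gives $\|\sigma(\chi)\|_2=O(L^3h^{1+c})$.
2. We have $j(\chi e)=\lambda\sum_i\chi\,e\cdot(b_i-\nabla_yT)+\rho(\chi\,e\cdot\nabla_yT)$. The first part is controlled by $\mathcal K$. In the second, write $\rho=U+\sigma$. The $U$ term is small after an integration by parts, and the $\sigma$ term is quadratic. So $j(\chi e)$ obeys the same bound.
3. Any cutoff $f$ equals $(\chi_+^2-\chi_-^2)U$, where $\chi_\pm=\chi_1\pm f/4U$ and $\chi_1$ is a cutoff equal to one on $\mathrm{supp}f$. Thus our formula for $I$ determines $\int f\langle D\rangle$, which equals $\langle\sigma(f)\rangle$ up to $O(L)$.

Summing over cutoffs, we obtain for all test functions of scale $L$

$$\|\sigma(f)\|_2+\|j(g)\|_2=O(h^{1+c}),\qquad\langle\sigma(f)\rangle=\lambda\nu(m)\!\int\!f+O(h^{2+c}).\tag{26}$$

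## 7. Local Observables

**Density correlations.** For a band $f$, (19) and Duhamel's formula give $\|e^{-tK}\sigma(f)-\sigma(e^{-t\omega}f)\|_2\prec h^{1+c}$, uniformly in $t$. Sum over bands, using (23), and use (26) for the remainder. For $f,f'$ of scale one,

$$\langle\sigma(f')\,e^{-tK}\sigma(f)\rangle=\lambda m\,(f',Se^{-t\omega}f)+O(h^{2+c}).\tag{27}$$

**Density matrix.** By (18) and (26), $j(g)$ equals $m\,\sigma(q\,\mathrm{div}(1-\mathsf P_L)g)$ up to $O(h^{1+c})$ in $L^2$. We compute its covariance from (23), insert it in (22), and unsmear. For $x$ and $y$ within a bounded distance of the origin,

$$\lambda\,\partial_{x_\alpha}\partial_{y_\beta}\gamma(x,y)=\lambda\int_kk_\alpha k_\beta\,v_k^2\,e^{ik\cdot(x-y)}+O(h^{2+c}).\tag{28}$$

**Density.** Let $\tau$ be supported in a unit cell around a bulk point $y$. By (27) and (28),

$$\langle\Pi(\tau)\rangle=\lambda\,\pi_{\alpha\beta}(U(y))\int\tau_{\alpha\beta}+O(h^{2+c}).$$

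The matrix $\pi(m)$ depends smoothly on $m$. It has no other dependence on position, because the Bogolubov covariances are translation invariant. Since $\int\nabla g=0$, summing over cells gives, for $g$ of scale $\ell$,

$$\langle\Pi(\nabla g)\rangle=O(\lambda/R+h^{2+c}/\ell)=O(h^{2+c}/\ell).$$

Now let $f$ be a band and take the expectation of (15) with $g=\nabla\omega^{-2}f$. This field is $\ell$ times a band. Using $\langle j(\Delta g)\rangle=-\frac12\langle\rho(\Delta\,\mathrm{div}\,g)\rangle$, we get

$$\tfrac12\langle\sigma(f)\rangle=\langle r(g)\rangle+O(R^{-2}).$$

The first and third terms of (16) contribute $O(h^{2+c})$. The second is $h^\epsilon$ times the mean of $\sigma$ on another test function.

Suppose that these means are $O(h^a)$ for all test functions, with $a\le2$. Then they are $O(h^{2+c}+h^{a+\epsilon})$ for bands. By (26), they are $O(h^{\min(2,a+\epsilon/2)})$ for all test functions. Starting from $a=1/2$, we reach $a=2$ in finitely many steps. One more step gives

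$$\langle\sigma(f)\rangle=\lambda\nu(m)\!\int\!f+O(h^{2+c}).\tag{29}$$

Unsmearing proves **(a)**. Subtracting the means in (27) proves **(d)**.

For **(b)**, use

$$2\gamma(x,y)=n(x)+n(y)-\|A(x)-A(y)\|^2.$$

The last norm is a double line integral of (28). It equals $2\int_kv_k^2(1-\cos k\cdot(x-y))$ within the allowed error. By (a), the average of $n(x)$ and $n(y)$ equals the value at the midpoint within the same error.

**Pressure.** By definition,

$$\lambda\!\int\!fP=-\lambda\!\int\!f\|\nabla A\|^2+\langle\rho(fU)\rangle-\tfrac12\big\langle\rho\big(f\,(w*\rho-\lambda w(0))\big)\big\rangle.$$

Insert $\rho=U+\sigma$ and use (27)–(29). The right side becomes

$$\tfrac12\!\int\!fU^2+\lambda\Big(m\nu-\int_kk^2v_k^2\Big)\!\int\!f+O(h^{2+c}).$$

By (2), the bracket equals $\frac12\int_k(k^2+m\hat w-\omega)$. Unsmearing proves **(c)** and completes the proof of the theorem. ∎

## 8. Low Density Limit

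The contact formulas follow by shrinking the range of the potential. Replace $w$ by $s^{-3}w(x/s)$. First let $\lambda\to0$ with $R\ge\lambda^{-1/2-\epsilon}$, for any fixed $\epsilon>0$, and then let $s\to0$.

At fixed $s$, the Born series for the scattering length $a$ of $\lambda w$ gives

$$\frac1{8\pi a}=\frac1\lambda+\frac12\int_k\frac{\hat w^2}{k^2}+O(\lambda).$$

This absorbs the parts of $\nu$ and $p$ that diverge as $s\to0$. The remaining integrals converge by dominated convergence, and (a) and (c) become

$$n=\frac m{8\pi a}-\frac{\sqrt2}{3\pi^2}m^{3/2}+o(1),\qquad P=\frac{m^2}{16\pi a}-\frac{2\sqrt2}{15\pi^2}m^{5/2}+o(1).$$

The first relation is equivalent to

$$\mu-V(x)=8\pi an\Big[1+\frac{32}3\sqrt{\frac{na^3}\pi}\,\big(1+o(1)\big)\Big].$$

Define the local depletion as the large-$r$ limit of $n(x)-\gamma(x+r/2,x-r/2)$, taken after $\lambda\to0$. By (b) it equals $\int_kv_k^2$. As $s\to0$, this tends to

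$$\frac{m^{3/2}}{6\sqrt2\,\pi^2}\simeq\frac83\,n\sqrt{\frac{na^3}\pi}.$$

The density and depletion formulas are those of [1]. In this order of limits they hold at each bulk point of the exact ground state.

## 9. Spherical Harmonic Trap

Take $\mu=1$ and $V(x)=|x|^2/R^2$, so that $m=1-|x|^2/R^2$. The theorem applies on $|x|\le(1-d)R$, for any fixed $d>0$.

The oscillator length is $L_{\rm osc}=R^{1/2}$. The two error estimates of [1] are both of order $(L_{\rm osc}/R)^4=R^{-2}$ in this region. Part (a) confirms this order for the exact density, up to the factor $R^\delta$ and higher quantum corrections.

The Laplacian in the mean-field equation itself produces a relative correction of order $R^{-2}$. We therefore do not expect a better power. For the same reason, $R\approx\lambda^{-1/2}$ is the natural threshold below which the gradient correction hides the quantum correction. Table I collects the results.

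**Table I.** Bulk values in the harmonic trap, with $m=1-|x|^2/R^2$.

| Quantity | Value |
|---|---|
| Density | $m/\lambda+\frac12\int_k\hat w(1-k^2/\omega)$ |
| Local momentum distribution | $(k^2+m\hat w-\omega)/2\omega$ |
| Pressure | $m^2/2\lambda+\frac12\int_k(k^2+m\hat w-\omega)$ |
| Local spectrum | $\omega=\sqrt{k^4+2mk^2\hat w}$ |
| Relative error in density and pressure | $O(\lambda^{1+c}+R^{-2+\delta})$ |
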